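\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGLt}{\mathrm{PGL}_2}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wA}{\widetilde{A}}
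\newcommand{\wI}{\widetilde{I}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[The cobordism ring of the stack of hyperelliptic curves]{The algebraic cobordism ring of the stack of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the algebraic cobordism ring of the stack of hyperelliptic curves of any genus, and more generally of the stacks of abelian covers of smooth rational curves. The integral Chow rings are obtained by specialization. In odd genus there is an essential relation of degree four, which becomes redundant both in the Chow ring and in $K$-theory.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\noindent
The Chow ring is the simplest of the cohomology theories that come with Chern classes and proper pushforwards. In characteristic zero there is a universal such theory, the algebraic cobordism $\Omega^*$ of \cite{LM}. Its coefficients form the Lazard ring $\LL$, it expresses the first Chern class of a tensor product through the universal formal group law $F$, and it gives back the Chow ring when $F$ is specialized to $x+y$. Like the Chow ring \cite{Tot,EG}, it extends to smooth quotient stacks \cite{Kri,HML}.

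For the stack $\cl{H}_g$ of smooth hyperelliptic curves of genus $g\geq 2$, two invariants of this kind are known. The integral Chow ring was found by Vistoli \cite{Vis} for $g=2$ and by Edidin and Fulghesu \cite{EF} for even $g$. For odd $g$ Di Lorenzo \cite{DL}, correcting an argument of \cite{FV}, proved that
\begin{equation}\label{eq:DL}
A^*(\cl{H}_g)=\ZZ[\tau,c_2,c_3]/(4(2g+1)\tau,\ 8\tau^2-2g(g+1)c_2,\ 2c_3).
\end{equation}
The ring $K_0(\cl{H}_g)$ was found by Edidin and Hu \cite{EHK} for $g=2$, and recently by Zeng \cite{Zeng} for every $g$.

Here we lift \eqref{eq:DL}, and its analogue in even genus, to the universal theory. We write $x+_Fy$, $x-_Fy$ and $[m]x$ for sums, differences and multiples with respect to $F$. Let $\lambda_1,\lambda_2,\lambda_3$ be variables subject to $\lambda_1+_F\lambda_2+_F\lambda_3=0$. Every symmetric power series in the $\lambda_i$ is then a power series in the elementary symmetric functions $c_2$ and $c_3$. Given a power series $\varphi(u)$, an integer $j$ and a variable $h$, put
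\begin{align*}
\br{\varphi}&=\sum_{i=1}^3\frac{\varphi(\lambda_i)\cdot[2]\lambda_i}{\prod_{l\neq i}(\lambda_i-_F\lambda_l)},\\
\Theta_j(h)&=\text{coefficient of }X^4\text{ in }\ \frac{\prod_{i}\bigl(1+(h+_F[j]\lambda_i)X\bigr)\bigl(1+(h+_F[j-1]\lambda_i)X\bigr)}{(1+hX)^2}.
\end{align*}

\begin{thm-no-num}
Let the base field have characteristic zero. If $g$ is odd, then
\[
\Omega^*(\cl{H}_g)=\LL[[\tau,c_2,c_3]]\big/\bigl(\br{\rho},\ \br{u\rho},\ c_3\br{u},\ c_3\br{1},\ \Theta_{g+1}([2]\tau)\bigr),
\]
where $\rho=([2]\tau+_F[g+1]u)([2]\tau+_F[g]u)$. If $g$ is even, then
\[
\Omega^*(\cl{H}_g)=\LL[[c_1,c_2]]/(\rho_0,\rho_1),
\]
where $c_1=\xi+\xi'$, $c_2=\xi\xi'$, and the series $\rho_0,\rho_1$ in $c_1,c_2$ are defined by
\[
\rho_0+\rho_1\xi=([g+2]\xi-_F[g]\xi')([g+1]\xi-_F[g-1]\xi').
\]
\end{thm-no-num}
\noindent
The same formulas hold in every oriented theory with a localization sequence, over any field of characteristic zero or greater than $2g+2$ (theorem \ref{thm:Hg}).

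For the additive law, the first three relations in odd genus become those of \eqref{eq:DL}, and the fourth vanishes. The fifth corresponds to the class which was overlooked in \cite{FV} and discovered in \cite[Corollary 5.3]{DL}, where it is then shown to impose no condition on $A^*(\cl{H}_g)$. In cobordism it cannot be omitted (remark \ref{rmk:needed}).

Our arguments do not use that the covers have degree two. They apply to all the stacks of abelian covers of smooth rational curves, with arbitrary group and monodromy, and give a finite explicit presentation for each of them (theorem \ref{thm:main}). Chow rings of some stacks of this kind were computed in \cite{FV,EHW,CL}; we are not aware of an earlier treatment of the general case, even for Chow rings.

The presentation has the following consequences. The first one should be contrasted with the fact that $A^*(\cl{H}_g)$ is torsion in positive degree.

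\begin{thm-no-num}
Over $\CC$, the ring $\Omega^*(\cl{H}_g)$ is torsion free, it is detected by the finite abelian groups of automorphisms of hyperelliptic curves, and it embeds in the complex cobordism of $\cl{H}_g$.

Let $p$ be a prime, $q=p^n$ and $|m|=q^{v_p(m)}$. The algebraic Morava $K$-theory of $\cl{H}_g$ of height $n$ at $p$ has rank
\[
\tfrac12\,|2|\,\bigl(|2g+2|+2\,|2g+1|+|2g|-2\bigr),
\]
to which one must add $q(q-1)(2q-1)/3$ when $p=2$ and $g$ is odd.
\end{thm-no-num}
\noindent
For $n=1$ these numbers are the local lengths computed in \cite{Zeng}. Cobordism determines only the completion of $K_0(\cl{H}_g)$ at the augmentation ideal, so we do not recover the whole of Zeng's theorem.

As in \cite{Vis,EF,FV,DL}, we cover the discriminant by the loci where a section vanishes doubly along a divisor of degree $r$. The difficulty is to show that large values of $r$ give nothing new, and the arguments of \cite{DL}, which rest on divisibility by $2$, are tied to the additive law. We first mark a point on the rational curve, which reduces the question to the integrality of the binomial coefficients of $F$. We then forget the point, and treat separately the image of the pushforward from the universal conic and the quotient by this image. The quotient is controlled by the Klein four-group in $\PGLt$.

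We borrow from \cite{DL} the use of $\GL_3$ in place of $\PGLt$. Testing relations on stabilizers of square-free forms is the method of \cite{Zeng}, and the role of abelian subgroups in complex oriented theories goes back to \cite{HKR}.

\subsection*{Description of contents}
Section \ref{sec:prelim} collects what we need about oriented theories and computes the ring of the stack of smooth rational curves. In section \ref{sec:covers} we introduce the stacks of covers, state the general theorem and find a first, redundant, set of relations. In section \ref{sec:first} we simplify these relations in the presence of a marked point. Section \ref{sec:other} removes the marked point, and contains the most delicate part of the proof. In section \ref{sec:end} we return to $\cl{H}_g$ and prove the two theorems above.

The base field $k$ always has characteristic different from $2$. Power series rings are taken in the graded sense and ideals are homogeneous. The ideal generated by a set of series means the closed ideal that they generate. We write $\bar{x}$ for $[-1]x$.

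\section{Preliminaries on oriented theories}\label{sec:prelim}
\noindent
In this section we fix the framework and explain how to reduce to the universal formal group law. We then compute the ring of $B\PGLt$ (proposition \ref{pr:M0}).

\subsection{Theories with localization}
By a \emph{theory} we mean an oriented Borel--Moore homology theory $E_*$ over $k$, in the sense of \cite[Definition 5.1.3]{LM}, such that
\[
E_*(Y)\longrightarrow E_*(X)\longrightarrow E_*(X\setminus Y)\longrightarrow 0
\]
is exact for every closed subscheme $Y\subset X$. Chow groups are an example. In characteristic zero so are $\Omega_*$ \cite[Theorem 3.2.7]{LM} and all the theories $\Omega_*\otimes_{\LL}\Lambda$. We denote by $\Lambda$ the coefficient ring of $E$ and by $F$ its formal group law.

For a smooth quotient stack $[X/G]$, the group $E^d([X/G])$ is the inverse limit of the groups $E^d(X\times^GU)$ over Totaro's approximations $U$. It does not depend on the presentation (see \cite{HML}). If $G$ is a product of general linear groups, $E^*(BG)$ is the ring of power series in the Chern classes. All our excision arguments take place on the schemes $X\times^GU$, and in the limit they produce quotients by closed ideals.

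\begin{lm}\label{lm:envelope}
If a projective morphism $f:Y\to X$ is surjective on $K$-points for every field $K$, then $f_*:E_*(Y)\to E_*(X)$ is surjective.
\end{lm}
\begin{proof}
There is a nonempty open $U\subset X$ such that $f$ has a section over $U_{\rm red}$. Let $Y'$ be the closure of its image. By localization, the maps $E_*(Y')\to E_*(U_{\rm red})\to E_*(U)$ are surjective. Hence every class lies in the image of $f_*$ up to a class coming from $X\setminus U$, and we conclude by noetherian induction.
\end{proof}

Let ${\rm pr}:P\to X$ be a projective bundle of relative dimension $r$ over a smooth base, with hyperplane class $z$. The \emph{coefficients} of $e\in E^*(P)$ are its coordinates in the basis $1,z,\dots,z^r$. The pushforward is given by the residue formula of Quillen \cite{Qui}: for a split bundle,
\begin{equation}\label{eq:residue}
{\rm pr}_*e=\sum_{i=0}^r e_i/t_i,
\end{equation}
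where $e_i$ is the restriction of $e$ to the $i$-th coordinate section and $t_i$ is the top Chern class of the normal bundle of that section. The pairing ${\rm pr}_*(ee')$ is perfect, because modulo the Chern classes of the bundle we have ${\rm pr}_*z^r=1$ and ${\rm pr}_*z^i=0$ for $i>r$. Thus the coefficients of $e$ generate the ideal ${\rm pr}_*(e\cdot E^*(P))$.

We will use this as follows. Let $W$ be a vector bundle on $X$, and let $Y$ be the kernel of a surjection ${\rm pr}^*W\to Q$. Then the image of $E_*(Y)$ in $E^*(W)=E^*(X)$ is generated by the coefficients of the top Chern class of $Q$.

\subsection{The $p$-adic setting}\label{subsec:padic}
We will have to prove inclusions between ideals generated by series with coefficients in $\LL$. Such an inclusion holds in every theory once it holds over $\LL$. There it can be checked in each degree and modulo each power of the ideal of the variables, hence in finitely generated abelian groups. So it is enough to check it over
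\[
\Lambda=\LL\otimes\ZZ_p
\]
for every prime $p$. We call this the \emph{$p$-adic setting}. In it we may use everything that is true for $\Omega$ over $\CC$.

In the $p$-adic setting our power series rings are domains, and they are compact in each degree, so finitely generated ideals are already closed. They have a unique maximal homogeneous ideal, generated by $p$, $\LL^{<0}$ and the variables, and Nakayama's lemma applies. For $m\neq0$, the series $[m]u$ is a unit multiple of $[p^{v_p(m)}]u$.

\subsection{The stack of smooth rational curves}
Let $\cl{M}_0=B\PGLt$ and let $\pi:\cl{C}_0\to\cl{M}_0$ be the universal curve, with dualizing sheaf $\omega$. Put $\cl{E}=\pi_*\omega^{-1}$ and $u=c_1(\omega^{-1})$. Let $\lambda_i$ and $c_i$ be the Chern roots and the Chern classes of $\cl{E}$, and set
\[
S=\Lambda[[c_1,c_2,c_3]]/(\lambda_1+_F\lambda_2+_F\lambda_3)=\Lambda[[c_2,c_3]],\qquad S'=\Lambda[[\lambda_1,\lambda_2]].
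\]
The ring $S'$ is free of rank $6$ over $S$.

By \cite[Section 1]{DL}, $\cl{M}_0$ is the open substack of nondegenerate forms in the vector bundle $\Sym^2\cl{E}\otimes\det\cl{E}^\vee$ over $B\GL_3$. The curve $\cl{C}_0$ is the associated conic in the bundle $\PP(\cl{E})$ of rank one quotients. The discriminant trivializes $\det\cl{E}$, so $E^*(\cl{M}_0)$ is a quotient of $S$. If $y=c_1(\OO(1))$, the conic has class $[2]y$, and \eqref{eq:residue} gives
\[
\pi_*\varphi(u)=\br{\varphi}.
\]

Since $\cl{C}_0$ is the classifying stack of a Borel subgroup, $E^*(\cl{C}_0)=\Lambda[[u]]$, and $\pi^*$ sends the roots to $u,\bar{u},0$. In particular $\pi^*c_3=0$ and $\pi^*c_2=u\bar{u}$. The ring $\Lambda[[u]]$ is free over $S/(c_3)=\Lambda[[c_2]]$, with basis $1,u$. Denoting by a bar the involution $u\mapsto\bar{u}$, we have
\begin{equation}\label{eq:pushpull}
\pi^*\pi_*\varphi=\varphi/u+\bar{\varphi}/\bar{u}.
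\end{equation}

The next proposition is an algebraic version of the computation of $BP^*(B{\rm SO}(3))$ in \cite{KY}.

\begin{prop}\label{pr:M0}
Let $\fb\subset S$ be the ideal generated by all the series $\br{\varphi}$. Then $\fb=(\br{1},\br{u})$ and $E^*(\cl{M}_0)=S/c_3\fb$. In the $p$-adic setting, $c_3$ is a nonzerodivisor on $D:=S/\fb$, so $\pi^*$ is injective on $\fb/c_3\fb$.
\end{prop}
\begin{proof}
A degenerate form over a field has a rational singular point. The forms singular at a given point make up a subbundle over $\PP(\cl{E})$, with quotient $\cl{E}(1)\otimes\det\cl{E}^\vee$. Over $S$, taking $y=\lambda_1$, the top Chern class of this quotient is $[2]\lambda_1\cdot\bar{\lambda}_2\bar{\lambda}_3$, which is a unit multiple of $c_3\cdot([2]y)/y$. By lemma \ref{lm:envelope} we get $E^*(\cl{M}_0)=S/c_3\fb'$, where $\fb'$ is generated by the coefficients of $([2]y)/y$. On the other hand $\fb$ is generated by the coefficients of
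\[
[2]y=b_0+b_1y+b_2y^2.
\]
As $y$ divides $c_3$, we have $c_3\fb'\subset\fb\subset\fb'$.

We pass to the $p$-adic setting. If $p$ is odd, $\br{u}=2+\cdots$ is a unit and there is nothing left to prove. Let $p=2$, and let $\fm$ be the maximal homogeneous ideal of $S$, which contains $\fb$. The elements $[2]\lambda_i$ lie in $\fb S'$ and their formal sum is zero. So their ordinary sum, which is $3b_0+c_1b_1+(c_1^2-2c_2)b_2$, lies in $\fb^2S'\cap S=\fb^2$. By Nakayama's lemma, $\fb=(b_1,b_2)$. Since $\br{u}\equiv b_1$ and $\br{1}\equiv b_2$ modulo $\fm\fb$, we also have $\fb=(\br{1},\br{u})$.

By \eqref{eq:pushpull}, modulo $c_3$ the series $\br{u}$ and $\br{1}$ become $2$ and $b:=1/u+1/\bar{u}$. The constant term of $b$ is $[\PP^1]$, a polynomial generator of $\LL$, so $2,b$ is a regular sequence. Suppose that $c_3f=f_1\br{u}+f_2\br{1}$. After subtracting from $(f_1,f_2)$ a multiple of $(\br{1},-\br{u})$, both entries are divisible by $c_3$, whence $f\in\fb$. Therefore $c_3$ is a nonzerodivisor on $D$, and $\fb'=\fb$.
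\end{proof}

\section{Stacks of covers of rational curves}\label{sec:covers}
\noindent
This section defines the stacks to which our method applies and states the general result, theorem \ref{thm:main}. Its proof begins with lemma \ref{lm:all relations} and is completed in section \ref{sec:other}.

\subsection{The stacks}
Fix integers $d_1,\dots,d_t$. Let $\cl{B}$ be the stack of smooth curves $C$ of genus $0$ with line bundles $M_1,\dots,M_t$ of these degrees, and let $\pi:\cl{C}\to\cl{B}$ be the universal curve. Fix also line bundles
\[
L_\alpha=\textstyle\bigotimes_iM_i^{\otimes a_{\alpha i}},\qquad \alpha=1,\dots,s,\quad a_{\alpha i}\in\ZZ,
\]
of degrees $m_\alpha\geq1$. We assume that the characteristic is zero or greater than every $m_\alpha$.

\begin{df}
We denote by $\cl{H}$ the open substack of the vector bundle $\cl{V}=\bigoplus_\alpha\pi_*L_\alpha$ formed by the sections $(f_1,\dots,f_s)$ whose product has \'etale zero locus.
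\end{df}

For $s=t=1$ and $L_1=M_1^{\otimes a}$ we get the stacks of uniform cyclic covers of \cite{AV}. The stack $\cl{H}_g$ is the case $a=2$, $d_1=g+1$.

More generally, consider connected covers with a finite diagonalizable group of order invertible in $k$, having $m_\alpha$ branch points of the $\alpha$-th monodromy type. The monodromies embed the character group in $(\QQ/\ZZ)^s$, and its preimage in $\QQ^s$ is a lattice containing $\ZZ^s$. Let $(a_{\alpha i})$ be the matrix that expresses the standard basis of $\ZZ^s$ in a basis of this lattice. The building data of \cite{Par} are then the objects of $\cl{H}$.

We distinguish two cases.
\begin{itemize}
\item In the \emph{odd case} some $d_i$ is odd. Twisting $M_i$ by a power of $\omega$ we get a line bundle of degree one, whose first Chern class we call $\xi$. Then $\cl{B}=B(\GL_2\times\Gm^{t-1})$ and $\cl{C}$ is a projective bundle.
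\item In the \emph{even case} all the $d_i$ are even. Then $\cl{B}=\cl{M}_0\times B\Gm^t$, and we put $\xi=u$. We write $m_\alpha=2j_\alpha$ and $h_\alpha=c_1(\pi_*(L_\alpha\otimes\omega^{j_\alpha}))$.
\end{itemize}
Note that $\cl{H}_g$ falls in the even case when $g$ is odd. In both cases we know the rings $R:=E^*(\cl{B})$ and $\wA:=E^*(\cl{C})$, and $\wA$ is generated by $1$ and $\xi$ as an $R$-module.

\subsection{The general result}
Let $\cl{P}_r\to\cl{B}$ parametrize the effective divisors $Z\subset C$ of degree $r$. Let $e^r_{\alpha\beta}\in E^{2r}(\cl{P}_r)$ be the top Chern class of the vector bundle $Q^r_{\alpha\beta}$ with fibre
\[
H^0(2Z,L_\alpha)\ \text{ if }\alpha=\beta,\qquad H^0(Z,L_\alpha\oplus L_\beta)\ \text{ if }\alpha\neq\beta.
\]
For $r=1$ we have $\cl{P}_1=\cl{C}$. With $x_\alpha=c_1(L_\alpha)$, the classes $e^1_{\alpha\beta}$ are
\[
\rho_{\alpha\alpha}=x_\alpha(x_\alpha-_Fu),\qquad\rho_{\alpha\beta}=x_\alpha x_\beta\quad(\alpha\neq\beta).
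\]

In the even case $\cl{P}_2$ is the bundle of lines in $\cl{E}$. For $\alpha\neq\beta$ we have $e^2_{\alpha\beta}=\nu_\alpha\nu_\beta$, where
\[
\nu_\alpha=c_2\bigl(\pi_*L_\alpha-\pi_*(L_\alpha\otimes\omega)\otimes\OO(-1)\bigr).
\]
In this case we also put $\theta_\alpha=\Theta_{j_\alpha}(h_\alpha)$ if $m_\alpha\geq4$, and $\theta_\alpha=c_3(\pi_*L_\alpha)$ if $m_\alpha=2$.

\begin{thm}\label{thm:main}
For every theory $E$, the ring $E^*(\cl{H})$ is the quotient of $R$ by the ideal $J$ generated by:
\begin{enumerate}
\item the classes $\pi_*\rho_{\alpha\beta}$ and $\pi_*(\xi\rho_{\alpha\beta})$, for $\alpha\leq\beta$;
\item in the even case only, the classes $\theta_\alpha$ and, for $\alpha<\beta$, the three coefficients of $\nu_\alpha\nu_\beta$.
\end{enumerate}
\end{thm}

\subsection{A complete set of relations}
By homotopy invariance and localization we have $E^*(\cl{H})=R/I$ and $E^*(\cl{C}\times_{\cl{B}}\cl{H})=\wA/\wI$ for some ideals $I$ and $\wI$. They satisfy $\pi^*I\subset\wI$ and $\pi_*\wI\subset I$.

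Call $(\alpha,\beta,r)$ \emph{admissible} if either $\alpha=\beta$ and $2r\leq m_\alpha+1$, or $\alpha\neq\beta$ and $r\leq m_\alpha,m_\beta$. Observe that $\cl{P}_r$ becomes a projective bundle over $\cl{C}$, and that for even $r$ it is already one over $\cl{B}$.

\begin{lm}\label{lm:all relations}
The ideal $\wI$ is generated by the coefficients of the admissible classes $e^r_{\alpha\beta}$, pulled back to $\cl{C}\times_{\cl{B}}\cl{P}_r$. In the odd case $I=\pi_*\wI$. In the even case $I$ is generated by $\pi_*\wI$, by the coefficients of the admissible classes $e^r_{\alpha\beta}$ with $r$ even, and by the classes $\theta_\alpha$ with $m_\alpha=2$.
\end{lm}
\begin{proof}
For an admissible triple, the restriction map from the pullback of $\cl{V}$ to $Q^r_{\alpha\beta}$ is surjective. Its kernel $Y^r_{\alpha\beta}$ has a projective morphism to $\cl{V}\setminus\cl{H}$.

Take a point of $\cl{V}\setminus\cl{H}$ over a field $K$. If no $f_\alpha$ is zero, the closed points where they vanish are separable over $K$, by our assumption on the characteristic. One of them, say $Z$, must then occur twice in the divisor of $\prod f_\alpha$, and this lifts our point to some $Y^r_{\alpha\beta}$. If $f_\alpha=0$, we can take for $Z$ a rational point when there is one, or an anticanonical divisor when $m_\alpha\geq4$.

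Suppose that $C$ has a rational point, as is always true in the odd case. Then our point lifts to some $\cl{C}\times_{\cl{B}}Y^r_{\alpha\beta}$. Otherwise all divisors on $C$ have even degree, so the point either lifts to some $Y^r_{\alpha\beta}$ with $r$ even, or lies in a subbundle $\{f_\alpha=0\}$ with $m_\alpha=2$. Now apply lemma \ref{lm:envelope}.
\end{proof}

All these generators are obtained by substitution from series with coefficients in $\LL$ that depend only on the degrees $m_\alpha$. Indeed, over $\cl{C}$ the direct images involved are filtered by monomials in $\omega$ and the $L_\alpha$, while over $\cl{M}_0$ we have $\pi_*\omega^{-j}=\Sym^j\cl{E}/(\Sym^{j-2}\cl{E}\otimes\det\cl{E})$. To compare ideals we may therefore place ourselves in the \emph{universal case}, which is the $p$-adic setting with $t=s$ and $M_\alpha=L_\alpha$.

\section{The ring $E^*(\cl{H})$: first relations}\label{sec:first}
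\noindent
We now show that over $\cl{C}$ only divisors of degree one matter. Let $\fa\subset\wA$ be the ideal generated by the classes $\rho_{\alpha\beta}$. Then $I_1:=\pi_*\fa$ is the ideal generated by the classes listed in part (1) of theorem \ref{thm:main}.

\begin{prop}\label{pr:pointed}
The ideal $\wI$ is generated by $\fa$ and by the classes $\pi^*\pi_*\rho_{\alpha\beta}$.
\end{prop}
\begin{proof}
We work in the universal case, where $\wA=\Lambda[[u,x_1,\dots,x_s]]$. The stack $\cl{C}$ is the classifying stack of a split solvable group, and we may compute with a maximal torus. This fixes the marked point $0$ and a second point $\infty$. The jets of $L_\alpha$ have weights $x_\alpha-_F[i]u$ at $0$ and $x_\alpha-_F[m_\alpha-i]u$ at $\infty$, for $i\geq0$.

For $1\leq a\leq s$, let $\varepsilon_a:\wA\to\Lambda[[u]]$ be the homomorphism of $\Lambda[[u]]$-algebras that sends $x_a$ to $u$ and the other $x_\alpha$ to $0$. Let $\varepsilon_0$ send all of them to $0$. Since $x-_Fu$ is a unit multiple of $x-u$, the $\Lambda[[u]]$-module $\wA/\fa$ is spanned by $1,x_1,\dots,x_s$. It follows that the map
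\[
(\varepsilon_0,\dots,\varepsilon_s):\wA\longrightarrow\Lambda[[u]]^{s+1}
\]
has kernel $\fa$, and that its image contains every tuple of multiples of $u$.

By lemma \ref{lm:all relations}, $\wI$ is generated by the classes $\zeta={\rm pr}_*(\varphi\,e^r_{\alpha\beta})$, where ${\rm pr}$ is the projection $\cl{C}\times_{\cl{B}}\cl{P}_r\to\cl{C}$. If $r=1$, it is enough to take for $\varphi$ the class of the diagonal and the class $1$. These give $\rho_{\alpha\beta}$ and $\pi^*\pi_*\rho_{\alpha\beta}$.

In general we apply \eqref{eq:residue}, whose denominators lie in $\Lambda[[u]]$. At a fixed divisor containing $0$, the class $e^r_{\alpha\beta}$ restricts to a multiple of $\rho_{\alpha\beta}$. So only the divisor $r\cdot\infty$ contributes to $\varepsilon_a(\zeta)$. Let $\varphi_\infty$ be the restriction of $\varphi$ to this point, and set $m'_\alpha=m_\alpha-\delta_{a\alpha}$ and $(m)_r=\prod_{i=0}^{r-1}[m-i]\bar{u}$. We find
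\begin{equation}\label{eq:values}
\varepsilon_a(\zeta)=\varepsilon_a(\varphi_\infty)\cdot
\begin{cases}
(m'_\alpha)_{2r}/(r)_r&\text{if }\alpha=\beta,\\
(m'_\alpha)_r(m'_\beta)_r/(r)_r&\text{if }\alpha\neq\beta.
\end{cases}
\end{equation}
The same computation, applied to $\varepsilon_0$ and to the bundle with fibre $H^0(Z,L)$ for a single line bundle $L$ of degree $m\geq0$, shows that $(r)_r$ divides $(m)_r$.

Let $r\geq2$. Then $(m)_2$ divides $(m)_r$. Moreover $(m)_{2r}$ is zero for $m=0,1$, and it is divisible by $(m)_2(m-2)_r$ for $m\geq2$. Thus in both cases of \eqref{eq:values} the series $\varepsilon_a(\zeta)$ is a multiple of
\[
(m'_\alpha)_2=\bar{u}\cdot\varepsilon_a(\pi^*\pi_*\rho_{\alpha\alpha}).
\]
Hence there is $\psi\in\wA$ such that $\zeta-\psi\cdot\pi^*\pi_*\rho_{\alpha\alpha}$ is killed by every $\varepsilon_a$, and so lies in $\fa$.
\end{proof}

\begin{cor}\label{cor:I1}
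We have $\pi_*\wI=I_1$, and theorem \ref{thm:main} holds in the odd case. If $\pi_*$ is surjective, every $f\in R$ with $\pi^*f\in\wI$ lies in $I_1$.
\end{cor}
\begin{proof}
The equality follows from the proposition and the projection formula, and the odd case then follows from lemma \ref{lm:all relations}. If $\pi_*\varphi=1$, then $f=\pi_*(\varphi\cdot\pi^*f)$.
\end{proof}

\section{Other generators of $I$}\label{sec:other}
\noindent
Throughout this section we are in the even case. We will prove the following statement.

\begin{prop}\label{pr:two}
In the universal case, suppose that $s\leq2$ and that $m_\alpha\geq4$ for all $\alpha$. Then $I=J$.
\end{prop}

Let us first see why this is sufficient.

\begin{proof}[Proof of theorem \ref{thm:main}]
The proposition for $s=1$ shows that $\theta_\alpha\in I$ when $m_\alpha\geq4$. The other generators of $J$ lie in $I$ by lemma \ref{lm:all relations}.

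Conversely, by that lemma and corollary \ref{cor:I1}, we only have to show that $J$ contains the coefficients of the admissible $e^r_{\alpha\beta}$ with $r$ even. For $r=2$ and $\alpha\neq\beta$ this holds by definition. In all other cases $m_\alpha,m_\beta\geq4$. The class $e^r_{\alpha\beta}$ involves only $L_\alpha$ and $L_\beta$, so we can apply the proposition to these line bundles alone.
\end{proof}

From now on we assume the hypotheses of proposition \ref{pr:two}. Put
\[
A_0=\Lambda[[c_2]],\qquad A=R/(c_3)=A_0[[h_1,\dots,h_s]].
\]
Then $\wA=A\oplus Au$ and $x_\alpha=h_\alpha+_F[j_\alpha]u$, and $A$ is the ring of invariants of the involution $u\mapsto\bar{u}$. By proposition \ref{pr:M0} we can identify the ideal $\fb R$, which contains $I_1$, with $\fb A$.

Let $\theta'_\alpha\in I$ be the coefficient of $z^0$ in $e^2_{\alpha\alpha}$. The class $z$ vanishes at the fixed divisor $0+\infty$, so $\theta'_\alpha$ maps to $\rho_{\alpha\alpha}\bar{\rho}_{\alpha\alpha}$ in $A$. Substituting the roots $u,\bar{u},0$ in the definition of $\Theta_j$, we see that the same is true of $\theta_\alpha$:
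\begin{equation}\label{eq:norm}
\theta_\alpha\equiv\theta'_\alpha\equiv\rho_{\alpha\alpha}\bar{\rho}_{\alpha\alpha}\pmod{c_3}.
\end{equation}

If $p$ is odd, then $\pi_*$ is surjective and $c_3=0$. In this case $I=I_1=J$ by corollary \ref{cor:I1} and \eqref{eq:norm}. We may therefore assume that $p=2$. Let $\fm$ be the maximal homogeneous ideal of $S$. Let $I_2\subset I$ be the ideal generated by the $\theta'_\alpha$ and, if $s=2$, by the coefficients of $\nu_1\nu_2$.

\subsection{Computations modulo $\fb$}
We begin with the ring $\overline{R}=R/(\fm R+I_2)$. Modulo $\fm$ the formal group law is additive, $z^3=0$ and $\theta'_\alpha=h_\alpha^4$. Moreover
\[
\nu_\alpha=h_\alpha^2+(m_\alpha-1)h_\alpha z+\tbinom{m_\alpha}{2}z^2=h_\alpha^2+h_\alpha z+j_\alpha z^2.
\]
So $\overline{R}=\FF_2[h_1]/(h_1^4)$ if $s=1$, while for $s=2$
\[
\overline{R}=\FF_2[h_1,h_2]\big/\bigl(h_1^4,\ h_2^4,\ h_1^2h_2^2,\ h_1h_2(h_1+h_2),\ h_1h_2+j_2h_1^2+j_1h_2^2\bigr).
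\]
The dimension $d$ of $\overline{R}$ is $4$ if $s=1$, and $6$ if $s=2$ and $j_1j_2$ is odd. If $s=2$ and $j_1j_2$ is even then $d=7$, and a basis is given by $1$ and the $h_\alpha^i$ with $1\leq i\leq3$.

Now let $\Gamma\subset\PGLt(\CC)$ be the Klein four-group. It acts on $\cl{E}$ through its three nontrivial characters. The eigenvectors $q_1,q_2,q_3$ are quadratic forms with six distinct zeros in all, and the invariant quartics form a pencil without base points.

Choose pairwise disjoint subsets $\Sigma_\alpha\subset\{1,2,3\}$ with $\#\Sigma_\alpha\equiv j_\alpha\pmod2$. Multiplying $\prod_{i\in\Sigma_\alpha}q_i$ by general invariant quartics, we obtain eigenvectors $f_\alpha$ of degree $m_\alpha$ whose product is square-free. These define a morphism $B\Gamma\to\cl{H}$, along which $h_\alpha$ pulls back to the formal sum of the $\lambda_i$ with $i\in\Sigma_\alpha$.

The number of choices is $4$ if $s=1$. If $s=2$ it is $6$ when $j_1j_2$ is odd and $7$ when $j_1j_2$ is even. So it is always equal to $d$. A subset of given parity is determined by the product of its characters, hence different choices give different tuples of characters.

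\begin{lm}\label{lm:mod b}
We have $I\subset\fb R+I_2$, and $\theta_\alpha$ is a unit multiple of $\theta'_\alpha$.
\end{lm}
\begin{proof}
Let $D'=S'/\fb S'$. This ring is free over $D$, so $c_3=\lambda_1\lambda_2\lambda_3$ is a nonzerodivisor in it. It is a quotient of $E^*(B\Gamma)=S'/([2]\lambda_1,[2]\lambda_2)$.

Put $M=R/(\fb R+I_2)$. By \eqref{eq:norm} and Weierstrass division $M$ is finite over $D$, so by Nakayama's lemma it is generated by $d$ elements. The $d$ morphisms $B\Gamma\to\cl{H}$ give a homomorphism of $D'$-algebras
\[
{\rm ev}:M\otimes_DD'\longrightarrow (D')^d
\]
which kills the image of $I$. Any two of its components differ, on some $h_\alpha$, by a unit multiple of some $\lambda_i$. By the Chinese remainder theorem, ${\rm ev}$ becomes surjective after inverting $c_3$.

Compose ${\rm ev}$ with the surjection $(D')^d\to M\otimes_DD'$ given by the generators. We obtain a square matrix whose determinant divides a power of $c_3$, and which is therefore injective. It follows that $M$ is free over $D$ and that ${\rm ev}$ is injective. This proves the first claim.

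For the second one we can assume $s=1$. One of $j_1$ and $j_1-1$ is even, so on $B\Gamma$ we have
\begin{equation}\label{eq:Klein}
\Theta_{j_1}(h)=h(h+_F\lambda_1)(h+_F\lambda_2)(h+_F\lambda_3).
\end{equation}
Hence ${\rm ev}(\theta_1)=0$, and $\theta_1$ vanishes in $M$. By \eqref{eq:norm} we can write $\theta_1=\theta'_1+c_3\psi$. Since $M$ is free over $D$, the class $\psi$ vanishes in $M$ too, that is, $\psi\in\fb R+(\theta'_1)$. As $c_3\fb R=0$, we conclude that $\theta_1\in(1+c_3R)\theta'_1$.
\end{proof}

\subsection{Computations inside $\fb$}
It remains to understand $I\cap\fb R$. Put $\fa_0=\fa\cap A$. The next lemma holds in the $p$-adic setting for every stack in the even case.

\begin{lm}\label{lm:contract}
We have $\wI\cap A=\fa_0+I_1$ and $\fb\fa_0\subset I_1$.
\end{lm}
\begin{proof}
For $\rho\in\fa$, formula \eqref{eq:pushpull} gives
\[
\bar{u}\cdot\pi_*\rho-\pi_*(u\rho)=(\bar{u}/u-1)\rho\in\fa.
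\]
Since $\wA=A+A\bar{u}$, proposition \ref{pr:pointed} shows that $\wI=\fa+I_1$ as $A$-modules, and the first claim follows. The second one is the projection formula $\br{\varphi}f=\pi_*(\varphi f)$.
\end{proof}

\begin{lm}\label{lm:free}
The $A_0$-module $A/\fa_0$ is free.
\end{lm}
\begin{proof}
The maps $\varepsilon_a$, and their compositions with the involution of $\Lambda[[u]]$, are homomorphisms of $A_0$-algebras from $A/\fa_0$ to a domain. They send $h_\alpha$ to $[\pm(j_\alpha-\delta_{a\alpha})]u$, so all $2s+2$ of them are distinct. Hence $A/\fa_0$ has rank at least $2s+2$.

This module is finite, because $\fa_0$ contains the classes $\rho_{\alpha\alpha}\bar{\rho}_{\alpha\alpha}$. So it suffices to show that $A/(\fa_0+\fm A)$ has dimension at most $2s+2$. By lemma \ref{lm:contract}, the image of $I_2$ in $A$ lies in $\fa_0+I_1\subset\fa_0+\fm A$. Thus $A/(\fa_0+\fm A)$ is a quotient of $\overline{R}$, and we are done unless $d=7$. In that case we need an element of $\fa_0$ which is nonzero in $\overline{R}$.

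Fix $\alpha$ and omit it from the notation. Write
\[
\rho=(h+_F[j]u)(h+_F[j-1]u)=\rho_0+\rho_1u,\qquad\rho_i\in A_0[[h]].
\]
Modulo $\fm$ we have $\rho_0\equiv h^2$ and $\rho_1\equiv h$. Since the linear term of $\rho_1$ is $(2j-1)h$, we have $A_0[[h]]/(\rho_1)=A_0$. So we can write $\rho_0=\kappa+\mu\rho_1$, with $\kappa\in A_0$ and $\mu\equiv h$ modulo $\fm$. Using $u+\bar{u}=c_1$ and $u\bar{u}=c_2$, we compute
\begin{equation}\label{eq:sigma}
(\bar{u}+\mu)\rho=\sigma-\kappa u,\qquad\sigma=c_1\rho_0+c_2\rho_1+\mu\rho_0\equiv h^3\pmod{\fm}.
\end{equation}

We now determine $\kappa$ up to a unit. The $\Lambda[[u]]$-module $\Lambda[[u,h]]/(\rho)$ is free of rank two, and multiplication by $\rho_1$ on it has cokernel $\Lambda[[u]]/(\kappa)$. So $\kappa$ is a unit multiple of the determinant of this multiplication. The determinant is the product of the values of $\rho_1=(\rho-\bar{\rho})/(u-\bar{u})$ at $x=0$ and $x=u$. Up to a unit, this product is
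\[
\frac{[m]u\cdot([m-1]u)^2\cdot[m-2]u}{([2]u)^2}.
\]
Here $m-1$ is odd, and one of $m$ and $m-2$ is twice an odd number. Hence $\kappa$ is a unit multiple of $u^2\cdot[2^e]u/[2]u$ for some $e\geq2$.

These series are totally ordered by divisibility. After exchanging the two indices if necessary, we thus have $\kappa_2=\gamma\kappa_1$ with $\gamma\in\Lambda[[u]]$, and $\gamma$ lies in $A_0$ because it is invariant. By \eqref{eq:sigma}, the element $\sigma_2-\gamma\sigma_1$ belongs to $\fa_0$. Its image in $\overline{R}$ is $h_2^3$ or $h_2^3+h_1^3$, and neither is zero.
\end{proof}

\begin{proof}[Proof of proposition \ref{pr:two}]
By lemma \ref{lm:mod b} we have $J=I_1+I_2\subset I$, and it is enough to show that $I\cap\fb R\subset I_1$. Since $I_1\subset\fb A$, lemma \ref{lm:contract} gives
\[
I\cap\fb R\subset(\fa_0+I_1)\cap\fb A=(\fa_0\cap\fb A)+I_1.
\]
By lemma \ref{lm:free}, $\fa_0$ is a direct summand of $A$ as an $A_0$-module. Therefore $\fa_0\cap\fb A=\fb\fa_0\subset I_1$.
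\end{proof}

\section{The cobordism ring of $\cl{H}_g$: end of the computation}\label{sec:end}
\noindent
We now specialize to hyperelliptic curves. We write down the presentation, compare it with the Chow ring, and derive the consequences stated in the introduction. Put $N=2g+2$, and regard $\cl{H}_g$ as the stack of triples $(C,M,f)$, where $\deg M=g+1$ and $f$ is a section of $M^{\otimes2}$ with \'etale zero locus \cite{AV}.

\subsection{The presentation}
For odd $g$, let $\tau=c_1(\pi_*(M\otimes\omega^{(g+1)/2}))$ and $c_i=c_i(\cl{E})$; these are the generators used in \cite{DL}. For even $g$, let $c_1,c_2$ be the Chern classes of $\pi_*(M\otimes\omega^{g/2})$. Define $\rho$, $\rho_0$ and $\rho_1$ as in the introduction.

\begin{thm}\label{thm:Hg}
Let $E$ be a theory over a field of characteristic zero or greater than $2g+2$. Then
\[
E^*(\cl{H}_g)=\begin{cases}
\Lambda[[\tau,c_2,c_3]]/\bigl(\br{\rho},\br{u\rho},c_3\br{u},c_3\br{1},\Theta_{g+1}([2]\tau)\bigr)&\text{for odd }g,\\
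\Lambda[[c_1,c_2]]/(\rho_0,\rho_1)&\text{for even }g.
\end{cases}
\]
\end{thm}
\begin{proof}
For odd $g$, apply proposition \ref{pr:M0} and theorem \ref{thm:main} with $j_1=g+1$ and $h_1=[2]\tau$. For even $g$, let $\xi,\xi'$ be the Chern roots of $\pi_*(M\otimes\omega^{g/2})$ on $\cl{C}$. Then $u=\xi-_F\xi'$ and $x_1=[2]\xi+_F[g]u$, so $\rho_{11}=\rho_0+\rho_1\xi$. As $\cl{C}$ is a projective bundle, $I_1$ is generated by the coefficients $\rho_0$ and $\rho_1$.
\end{proof}

From now on we write $\rho$ for $\rho_{11}$ in both parities, and $\Theta$ for $\Theta_{g+1}([2]\tau)$.

\begin{rmk}
For the additive law, the values of $\br{u^i}$ for $i=0,1,2,3$ are $0,2,0,-2c_2$. Hence
\[
\br{\rho}=4(2g+1)\tau,\qquad\br{u\rho}=8\tau^2-2g(g+1)c_2.
\]
By \eqref{eq:norm} and \eqref{eq:Klein}, modulo $2c_3$ we have
\[
\Theta_j(h)=(h^2+j^2c_2)(h^2+(j-1)^2c_2)+hc_3.
\]
For $h=2\tau$ and $j=g+1$ this equals $\bigl(2\tau^2-\tbinom{g+1}{2}c_2\bigr)\br{u\rho}+(2g+1)\tau c_2\br{\rho}$, so we recover \eqref{eq:DL}. For even $g$ we find $\rho_1=2(2g+1)c_1$ and $\rho_0=g(g-1)c_1^2-4g(g+1)c_2$, as in \cite{EF}.

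To write out the Chow ring of any other stack in theorem \ref{thm:main}, one needs in addition only the relation $z^3+c_2z+c_3=0$ and the formula
\[
\nu_\alpha=h_\alpha^2+(2j_\alpha-1)(h_\alpha z+j_\alpha z^2)+j_\alpha^2c_2.
\]
\end{rmk}

\begin{rmk}\label{rmk:needed}
In $K$-theory $\br{1}$ is a unit, so $\Theta$ is redundant by corollary \ref{cor:I1}. To see that it is needed in cobordism, specialize to a law of finite height $n\geq2$ over $\FF_2$ and set $c_2=c_3=0$. This kills $\fb$, hence the first four relations, while $\Theta$ becomes $([2]\tau)^4\neq0$.

Taking $n=3$ shows that $\Theta$ is still needed if one adds the relation $[8g+4]\tau$, which comes from the Picard group. Indeed the two series then have orders $32$ and $64$ respectively.
\end{rmk}

\subsection{Restriction to finite groups}
A finite group $H$ of automorphisms of a complex hyperelliptic curve defines a morphism $BH\to\cl{H}_g$. We define the complex cobordism of $\cl{H}_g$ by the same inverse limit as $\Omega^*(\cl{H}_g)$.

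\begin{thm}\label{thm:detect}
Over $\CC$, a class in $\Omega^*(\cl{H}_g)$ is zero if it restricts to zero on $BH$ for every finite abelian $H$ as above. Consequently $\Omega^*(\cl{H}_g)$ is torsion free and injects into $MU^{2*}(\cl{H}_g)$.
\end{thm}
\begin{proof}
For $H=\prod\mu_{n_i}$, both $\Omega^*(BH)$ and $MU^{2*}(BH)$ are equal to the torsion free ring $\LL[[t_i]]/([n_i]t_i)$ (see \cite{Lan}). So the first assertion implies the others. To prove it we work in the $p$-adic setting. Let $f\in R$ vanish on all the $BH$.

\emph{Step 1: we have $\pi^*f\in\wI$.} Let $\ell=c_1(M)$, so that $\wA=\Lambda[[u,\ell]]$. The weights of the maximal torus on $H^0(M^{\otimes2})$ are $w_i=[2]\ell-_F[i]u$ for $0\leq i\leq N$. We have $\rho=w_0w_1$ and $\wI=(\rho,\eta)$, where
\[
\eta=\pi^*\pi_*\rho=w_0w_1/u+w_Nw_{N-1}/\bar{u}.
\]
Let $B=\wA/(w_0,w_1)=\Lambda[[\ell]]/([2]\ell)$, which is torsion free. We have $\wA/(w_0)=B[[u]]$ and $\wA/(w_1)=\Lambda[[\ell]]$. In both rings, $[m]u$ is a nonzerodivisor for every $m\neq0$.

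For $i\in\{0,1\}$ and $i'\in\{N-1,N\}$, the sum of two monomials of weights $w_i$ and $w_{i'}$ is square-free. Restricting to its stabilizer in the torus, we get $\pi^*f\in(w_i,w_{i'})$. So modulo $w_i$ the class $\pi^*f$ is divisible by both $[N-i]\bar{u}$ and $[N-i-1]\bar{u}$. One of these is a unit multiple of $\bar{u}$, and then the other is a unit multiple of $\eta$. Thus
\[
\pi^*f=\varphi_i\eta+\psi_iw_i\qquad(i=0,1)
\]
for some $\varphi_i,\psi_i\in\wA$.

Let $\delta$ be the translation invariant derivation of $\wA$ attached to the coroot, that is, to the cocharacter with weights $2$ on $u$ and $g+1$ on $\ell$. The Weyl involution anticommutes with $\delta$ and is the identity modulo $u$. Hence $\delta$ maps the invariant elements $\pi^*f$ and $\eta$ into $(u)$. In $B$ we have $u=\eta=0$ and $\delta w_i=N-2i\neq0$. Applying $\delta$ to the equations above, we find that $\psi_0$ and $\psi_1$ vanish in $B$.

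It follows that $(\varphi_0-\varphi_1)\eta$ is divisible by $u^2$ in $B[[u]]$. There $\eta$ has linear term $-N(N-1)u$, so $\varphi_0=\varphi_1$ in $B$. Choose $\varphi\in\wA$ with $\varphi\equiv\varphi_i$ modulo $w_i$. Then $\pi^*f-\varphi\eta\in(w_0)\cap(w_1)=(\rho)$, which ends the first step.

If $g$ is even or $p$ is odd, we now conclude by corollary \ref{cor:I1}.

\emph{Step 2: $g$ is odd and $p=2$.} Here $A=\Lambda[[\tau,c_2]]$. The ring $A/\fb A=A/(2,b)$ is a domain, because its associated graded ring for the $(\tau,c_2)$-adic filtration is $\bigl(\LL/(2,[\PP^1])\bigr)[\tau,c_2]$. The image of $\Theta$ in it is nonzero by remark \ref{rmk:needed}. So $c_3,\Theta$ is a regular sequence in $D[[\tau]]$.

Every character of $\Gamma$ is the character of a square-free form of degree $N$, as we saw before lemma \ref{lm:mod b}. The stabilizer of such a form in $\Gamma\times\Gm$ is abelian of order $8$. Restricting to these four groups, we see that the image of $f$ in $D'[[\tau]]$ is divisible by each of the four factors of \eqref{eq:Klein}, with $h=[2]\tau$. The factors are pairwise comaximal after inverting $c_3$, and $D'$ is free over $D$. So $\Theta$ divides $c_3^ef$ in $D[[\tau]]$ for some $e$, and therefore it divides $f$.

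Subtracting a multiple of $\Theta$, we may assume $f\in\fb R=\fb A$. By step 1 and lemma \ref{lm:contract}, after subtracting an element of $I_1$ we may also assume $f\in\fa_0$. Then $f$ is divisible by $\rho$ and by $\bar{\rho}=w_Nw_{N-1}$. The latter is a nonzerodivisor modulo $w_0$ and modulo $w_1$, hence modulo $\rho$. So $f=\gamma\rho\bar{\rho}$, where $\gamma$ is invariant and thus lies in $A$. By \eqref{eq:norm}, $\rho\bar{\rho}$ is nonzero in the domain $A/\fb A$. We conclude that $\gamma\in\fb A$ and $f\in\fb\fa_0\subset I_1$.
\end{proof}

\subsection{Morava $K$-theories}
Let $k$ have characteristic zero. Fix $q=p^n$ with $n\geq1$, and put $|m|=q^{v_p(m)}$. Let $K(n)=\Omega\otimes_{\LL}\FF_p[v^{\pm1}]$ be the theory defined by the Honda law, for which $[p]x=vx^q$.

\begin{cor}
Put $P=|2|\,(|N|+2\,|N-1|+|N-2|-2)$. The rank of $K(n)^*(\cl{H}_g)$ over $\FF_p[v^{\pm1}]$ is $P/2+q(q-1)(2q-1)/3$ if $p=2$ and $g$ is odd, and it is $P/2$ otherwise.
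\end{cor}
\begin{proof}
We set $v=1$ and compute dimensions over $\FF_p$. The series $[m]u$ has order $|m|$, and $\wA=\FF_p[[u,\ell]]$ is free of rank $|2|$ over $\FF_p[[u,w_0]]$. The values of $\eta$ at $w_0=0$ and $w_0=u$ have orders $|N|+|N-1|-1$ and $|N-1|+|N-2|-1$. Hence $\wA/(\rho,\eta)$ has dimension $P$.

Suppose that $g$ is even or $p$ is odd. Then $\wA$ is free of rank two over $R$ and the pairing defined by $\pi_*$ is perfect. So $I=I_1$ is generated by the coordinates of $\rho$, and $I\wA=(\rho,\eta)$. This gives the rank $P/2$.

Now let $p=2$ and let $g$ be odd. We first work in $A=\FF_2[[\tau,c_2]]$, writing $\rho=\rho_0+\rho_1u$. Here $b=(u+\bar{u})/c_2$ is a unit multiple of $c_2^{(q-2)/2}$, and
\[
\br{\rho}=b\rho_0,\qquad\br{u\rho}=bc_2\rho_1,\qquad\Theta=\rho\bar{\rho}\in(\rho_0,c_2\rho_1).
\]
The ideals $(b,\Theta)$ and $(\rho_0,c_2)$ have colengths $2q(q-2)$ and $2q$. The computation of the first paragraph, with $\rho_1=(\rho-\bar{\rho})/(u-\bar{u})$ in place of $\eta$, shows that $(\rho_0,\rho_1)$ has colength $P/2-q(q-1)$. The colength of $(b\rho_0,bc_2\rho_1,\Theta)$ is the sum of these three numbers. Thus $K(n)^*(\cl{H}_g)/(c_3)$ has dimension $P/2+q(q-1)$.

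Next we claim that the ideal $(c_3)$ of $K(n)^*(\cl{H}_g)$ is isomorphic to $D[[\tau]]/(\Theta)$. Both $b,\Theta$ and $\rho_0,c_2\rho_1$ are coprime pairs in $A$. It follows that the syzygies of $\br{\rho},\br{u\rho},\Theta$ in $A$ are generated by the two identities
\[
\pi_*(\varphi\bar{\rho}\cdot\rho)=\br{\varphi}\Theta,\qquad\varphi=1,u,
\]
and these hold already in $R$. Suppose that $c_3f=\pi_*(\psi\rho)+\gamma\Theta$ in $R$. Subtracting multiples of the two identities, we may assume that $\psi=0$ and $\gamma\in(c_3)$. Then $f\in\fb R+(\Theta)$, which proves the claim.

The module $D[[\tau]]/(\Theta)$ is free of rank $4q$ over $D=\FF_2[[c_2,c_3]]/(b_1,b_2)$, where $b_1$ and $b_2$ are the coefficients of $y$ and $y^2$ in $y^q$. Their initial forms, of degrees $q-1$ and $q-2$, are obtained by putting $c_1=0$. At a common zero of these forms the $\lambda_i^q$ are all equal, so the $\lambda_i$ are all equal, and they vanish because $c_1=0$. By B\'ezout's theorem, $D$ has dimension $(q-1)(q-2)/6$. The total dimension is therefore
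\[
\frac{P}{2}+q(q-1)+\frac{2q(q-1)(q-2)}{3}=\frac{P}{2}+\frac{q(q-1)(2q-1)}{3}.\qedhere
\]
\end{proof}

\end{document}
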